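\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CMt}{\widetilde{\mathcal{M}}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Jac}{Jac}

\title{A short proof of the spectral correspondences for two exceptional isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
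Bradlow and Schaposnik determined how the isogenies onto $\SO(4,\C)$ and $\SO(6,\C)$ act on the spectral data of Higgs bundles. We give a simpler proof of their results. Over a small disc the rank 3 construction splits into the rank 2 construction and two trivial sheets, and a single divided difference identifies the bundles globally. The Prym condition then holds automatically. We also prove the accompanying statements on covering degrees and split real forms.
\end{abstract}

\maketitle

The tensor product and the exterior square define isogenies of rank 2 and 3,
\begin{align*}
\CI_2&:\SL(2,\C)\times\SL(2,\C)\rightarrow\SO(4,\C),\\
\CI_3&:\SL(4,\C)\rightarrow\SO(6,\C),
\end{align*}
which restrict to the split real forms. On Higgs bundles over a compact Riemann surface $\Sigma$ of genus $g\geq 2$ they induce the maps
\begin{align}
\CI_2((E_1,\Phi_1),(E_2,\Phi_2))&=(E_1\otimes E_2,\ \Phi_1\otimes 1+1\otimes\Phi_2),\label{I2}\\
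\CI_3(E,\Phi)&=(\Lambda^2E,\ \Phi\otimes1+1\otimes\Phi),\label{I3}
\end{align}
studied in \cite{Ap}. By Hitchin's work \cite{H2}, a generic Higgs bundle is encoded by its spectral data, that is, by a cover of $\Sigma$ and a line bundle on it. Bradlow and Schaposnik \cite{BS} expressed \eqref{I2} and \eqref{I3} in these terms by means of fibre products. This paper reproves their two main theorems. The word \emph{generic} has the same meaning as in their work (see Definition \ref{generic}), and $p_1,p_2$ denote the projections of a fibre product.

\begin{theorem}\label{thm2}
Let $(E_i,\Phi_i)$, for $i=1,2$, be a generic pair of $\SL(2,\C)$-Higgs bundles with spectral data $(S_i,L_i)$. Its image under $\CI_2$ has spectral data $(\hat S_4,\CL)$, where
\begin{itemize}
\item $\hat S_4=S_1\times_\Sigma S_2$, a smooth connected ramified cover of degree four;
\item $\CL=p_1^*L_1\otimes p_2^*L_2$.
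\end{itemize}
On the generic locus, $\CI_2$ is a covering of degree $2^{2g}$ of its image, both for the complex groups and for their split real forms. In the real case the image consists of the generic $\SO_0(2,2)$-Higgs bundles whose two Toledo invariants satisfy $c_1\equiv c_2 \bmod 2$.
\end{theorem}

\begin{theorem}\label{thm3}
For any $\SL(4,\R)$-Higgs bundle $(E,\Phi)$ one has
\[
\CI_3(E,\Phi)=\left(\Lambda^2_+E\oplus\Lambda^2_-E,\ \begin{pmatrix}0&\alpha\\-\alpha^{\rm T}&0\end{pmatrix}\right),
\]
where $\Lambda^2_\pm E$ are the eigenbundles of the Hodge star with their induced orthogonal structures, and $\alpha$ is given by \eqref{alpha}. If $(E,\Phi)$ is a generic $\SL(4,\C)$-Higgs bundle with spectral data $(S,L)$, then $\CI_3(E,\Phi)$ has spectral data $(\hat S_6,\CI_3(L))$, where
\begin{itemize}
\item $\hat S_6=Y/\tau$, for $Y$ the non-diagonal component of $S\times_\Sigma S$ and $\tau$ the exchange of factors;
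\item $\CI_3(L)=\CL_-\otimes T^{-1}$, for $\CL_-$ and $T$ the sheaves on $\hat S_6$ of $\tau$-anti-invariant sections of $\CL=p_1^*L\otimes p_2^*L$ and of $\CO_Y$, respectively.
\end{itemize}
On the generic locus, $\CI_3$ is a covering of degree $2^{2g}$ of its image, both for the complex groups and for their split real forms. In the real case the image consists of the generic $\SO_0(3,3)$-Higgs bundles $(W_1\oplus W_2,\Psi)$ with $w_2(W_1)=w_2(W_2)$.
\end{theorem}

Most of the work in \cite{BS} goes into the spectral data of Theorem \ref{thm3}. The proof in \cite[\S5.4]{BS} finds equations for $\hat S_6$ and applies the Jacobian criterion, compares three ramification divisors, checks the Prym condition on divisors, and decomposes a direct image from the singular curve $S\times_\Sigma S$. We replace these steps by three observations.

First, over a small disc $U$ the curve $S$ is a disjoint union of two double covers $S'$ and $S''$. Hence $E=E'\oplus E''$ over $U$, and there are matching decompositions
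\begin{equation}\label{match}
\begin{array}{ccccccc}
\hat S_6|_U&=&U&\sqcup&(S'\times_US'')&\sqcup&U,\\[3pt]
\Lambda^2E|_U&=&\Lambda^2E'&\oplus&(E'\otimes E'')&\oplus&\Lambda^2E'',
\end{array}
\end{equation}
whose middle terms are those of the rank 2 case. Second, the columns of \eqref{match} are identified by one global formula,
\begin{equation}\label{Delta}
\Delta(s\wedge t)(y_1,y_2)=\frac{s(y_1)t(y_2)-t(y_1)s(y_2)}{\eta(y_1)-\eta(y_2)},
\end{equation}
where $\eta$ is the eigenvalue of $\Phi$. Third, once the underlying Higgs bundle is known to be a direct image, its orthogonal form supplies the Prym condition (Lemma \ref{recognition}).

The constructions in both theorems are those of \cite{BS}. So are the product formula used in rank 2, the use of the Hodge star, the remark that $\CI_3(L)$ is the sheaf of invariant sections of $\CL$, and the idea of counting preimages by twisting. As explained there, the passage from $S$ to $\hat S_6$ goes back to Recillas \cite{Re} and Donagi \cite{Do}. Formula \eqref{Delta} is the classical quotient of an alternant by the Vandermonde determinant. Its local algebraic content is known in far greater generality, from Laksov and Thorup \cite{LT} for exterior powers and from Friedman and Morgan \cite{FM} for minuscule representations. Exterior squares of spectral bundles on elliptic fibrations are treated in \cite{DHOR,HTTWY}. Later work describes the generic Hitchin fibres of all spin groups \cite{MW} and extends the rank 2 construction to certain singular fibres \cite{BBS}. Our proofs rely on none of these papers. They use the spectral correspondence for $\SL(n,\C)$, duality for a finite map of curves, properness of the Hitchin map, and the basic properties of $w_2$.

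Sections \ref{sHiggs}--\ref{sLie} set up Higgs bundles, spectral data and the isogenies. Section \ref{s2} treats $\CI_2$, and Section \ref{s3} treats $\CI_3$. The statements on moduli spaces are proved for all four pairs of groups at once in Section \ref{sModuli}.

\section{Higgs bundles and the Hitchin map}\label{sHiggs}

Let $K$ be the canonical bundle of $\Sigma$, and fix a square root $K^{1/2}$. The pullback of $K$ to a cover of $\Sigma$ is again written $K$.

If $G$ is a complex semisimple group, put $H=G$ and $\mathfrak m=\mathfrak g$. If $G$ is a real form, let $H$ be the complexification of a maximal compact subgroup, and let $\mathfrak g\otimes\C=\mathfrak h\oplus\mathfrak m$ be the complexified Cartan decomposition.

\begin{definition}[\cite{H1,H3}]
A \emph{$G$-Higgs bundle} is a holomorphic principal $H$-bundle $P$ on $\Sigma$ together with a holomorphic section of $(P\times_H\mathfrak m)\otimes K$.
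\end{definition}

In terms of vector bundles, the cases we need are the following.
\begin{itemize}
\item For $\SL(n,\C)$: a rank $n$ bundle $E$ with trivialized determinant, and a traceless $\Phi:E\to E\otimes K$. For $\SL(n,\R)$ there is in addition an orthogonal form $q$ on $E$, compatible with the trivialization, for which $\Phi$ is symmetric.
\item For $\SO(2n,\C)$: an oriented orthogonal bundle $(V,Q)$ of rank $2n$, and a skew $\Psi:V\to V\otimes K$. For $\SO_0(n,n)$ the bundle $V$ is in addition an orthogonal sum $W_1\oplus W_2$ of oriented bundles of rank $n$, which $\Psi$ interchanges.
\end{itemize}
For $\SO_0(2,2)$ one has $W_i=M_i\oplus M_i^{-1}$, where the orientation singles out the isotropic line bundle $M_i$. The Toledo invariants are $c_i=\deg M_i$, and $w_2(W_i)=c_i\bmod 2$.

The moduli space $\CM_G$, taken with its analytic topology, parametrizes isomorphism classes of polystable $G$-Higgs bundles. About polystability we need only that it holds whenever the vector bundle has no proper nonzero invariant subbundle, and hence whenever the characteristic polynomial is irreducible. The Hitchin map
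\[
h_G:\CM_G\longrightarrow\bigoplus_i H^0(\Sigma,K^{d_i})
\]
evaluates on the Higgs field a homogeneous basis, of degrees $d_i$, of the invariant polynomials of the complex Lie algebra. This map is proper (see \cite{H1,Si} for $\SL(n,\C)$, and \cite[\S2.8]{Sch} for a setting which includes real forms).

\section{Spectral data for special linear and orthogonal Higgs bundles}\label{sSpec}

Let $\pi:C\to\Sigma$ be a finite cover by a smooth, possibly disconnected, curve, and let $\lambda\in H^0(C,K)$. For a line bundle $N$ on $C$, we write $\pi_*(N,\lambda)$ for the bundle $\pi_*N$ with Higgs field given by multiplication by $\lambda$. Its eigenvalues at $x$ are the values of $\lambda$ on $\pi^{-1}(x)$. We say that $\lambda$ \emph{separates sheets} if it is injective on a general fibre of $\pi$. In this case the spectral curve of $\pi_*(N,\lambda)$, which is the zero locus of the characteristic polynomial in the total space of $K$, is reduced, and $\lambda$ exhibits $C$ as its normalization. The following standard fact shows that $N$ is determined as well.

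\begin{lemma}\label{unique}
If $\lambda$ separates sheets, every isomorphism $\pi_*(N,\lambda)\to\pi_*(N',\lambda)$ is induced by an isomorphism $N\to N'$.
\end{lemma}

\begin{proof}
Outside a finite subset of $\Sigma$, the algebra $\pi_*\CO_C$ is locally generated by $\lambda$. A bundle map commuting with $\lambda$ is therefore $\pi_*\CO_C$-linear there, and by continuity everywhere.
\end{proof}

\subsection{The group $\SL(n,\C)$}
Let $\eta$ be the tautological section on the total space of $K$. Suppose that the spectral curve $\pi:S\to\Sigma$ of $(E,\Phi)$, given by
\[
\det(\eta-\Phi)=\eta^n+a_2\eta^{n-2}+\dots+a_n=0,
\]
is smooth. By \cite{H2,BNR}, there is a line bundle $L$ in the kernel $\Prym(S,\Sigma)$ of the norm map such that
\begin{equation}\label{BNR}
(E,\Phi)\cong\pi_*(L\otimes K^{(n-1)/2},\eta).
\end{equation}
The pair $(S,L)$ is the spectral data of $(E,\Phi)$. The powers of $\eta$ give a splitting
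\begin{equation}\label{pushO}
\pi_*\CO_S=\CO\oplus K^{-1}\oplus\dots\oplus K^{1-n},
\end{equation}
which shows in particular that $S$ is connected.

\subsection{The group $\SO(2n,\C)$}
Following \cite{H2} (see also \cite[\S2]{MW}), the spectral data of $(V,Q,\Psi)$ is a pair $(\hat S,M)$ as follows. The curve $\pi:\hat S\to\Sigma$ is the normalization of the spectral curve, and $\lambda$ is the pullback of $\eta$ to it. It carries
\begin{enumerate}
\item[(a)] a fixed-point-free involution $\sigma$ over $\Sigma$ with $\sigma^*\lambda=-\lambda$;
\item[(b)] a $\sigma$-invariant section $\rho$ of $K^{2n-2}$ whose divisor is the ramification divisor $R$ of $\pi$.
\end{enumerate}
Thus $K^{n-1}$ is a square root of $\CO(R)=K_{\hat S}\otimes K^{-1}$. The line bundle $M$ lies in the kernel $\Prym(\hat S,\hat S/\sigma)$ of the norm map, which means that $M\otimes\sigma^*M$ has a $\sigma$-invariant trivialization $\langle\,,\rangle$. Finally,
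\begin{align}
(V,\Psi)&\cong\pi_*(M\otimes K^{n-1},\lambda),\label{SOpush}\\
Q(s,t)(x)&=\sum_{y\in\pi^{-1}(x)}\frac{\langle s(y),t(\sigma y)\rangle}{\rho(y)}\qquad\text{for $x$ outside the branch locus.}\label{SOform}
\end{align}
The orientation of $V$ is recorded separately, by the sign of the Pfaffian in the Hitchin base.

The next lemma is Hitchin's duality argument. It says that \eqref{SOpush} is the only condition on $M$ which has to be checked.

\begin{lemma}\label{recognition}
Let $\pi:\hat S\to\Sigma$ be a smooth cover with a section $\lambda$ of $K$ which separates sheets, and with $\sigma,\rho$ as in {\rm (a)} and {\rm (b)}. If an $\SO(2n,\C)$-Higgs bundle $(V,Q,\Psi)$ satisfies \eqref{SOpush} for some line bundle $M$, then its spectral data is $(\hat S,M)$.
\end{lemma}

\begin{proof}
We have seen that $\hat S$ is the normalized spectral curve and that $M$ is unique. Duality for the finite map $\pi$ states that the sum over fibres identifies $(\pi_*N)^*$ with $\pi_*(N^{-1}(R))$. By (b), the pairing $\sum_y s(y)f(y)/\rho(y)$ therefore identifies $V^*$ with $\pi_*(M^{-1}\otimes K^{n-1})$. Hence $\sigma^*t\mapsto Q(\,\cdot\,,t)$ is an isomorphism
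\[
\pi_*(\sigma^*M\otimes K^{n-1})\longrightarrow\pi_*(M^{-1}\otimes K^{n-1}).
\]
It commutes with $\lambda$, because $\sigma^*\lambda=-\lambda$ and $\Psi$ is skew. By Lemma \ref{unique} it comes from an isomorphism $\sigma^*M\to M^{-1}$, that is, from a trivialization $\langle\,,\rangle$ satisfying \eqref{SOform}. Applying $Q(s,t)=Q(t,s)$ to local sections supported on the sheets through $y$ and $\sigma y$ shows that $\langle\,,\rangle$ is $\sigma$-invariant.
\end{proof}

\section{The isogenies and the generic locus}\label{sLie}

The group $\SL(2,\C)\times\SL(2,\C)$ preserves the product of the two symplectic forms on $\C^2\otimes\C^2$, and $\SL(4,\C)$ preserves the form $u\wedge v\in\Lambda^4\C^4=\C$ on $\Lambda^2\C^4$. We fix orientations of these two orthogonal spaces. The resulting homomorphisms $\CI_n$, for $n=2,3$, have kernel $\{\pm1\}$ and are the double covers $\mathrm{Spin}(2n,\C)\to\SO(2n,\C)$. Extension of structure group along them gives \eqref{I2} and \eqref{I3}, and in both cases we denote the image by $(V,Q,\Psi)$.

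Since $d\CI_n$ is an isomorphism of Lie algebras, we may use the same invariant polynomials for the source group $G$ and the target group $G'$. The two Hitchin maps then have the same base, and $\CI_n$ commutes with them.

\begin{definition}\label{generic}
A point of this base is \emph{generic} if
\begin{itemize}
\item for $n=2$, the curves $S_i=\{\eta^2+a_i=0\}$ are smooth and have disjoint branch loci, or equivalently $a_1a_2$ has only simple zeros;
\item for $n=3$, the curve $S=\{\eta^4+a_2\eta^2+a_3\eta+a_4=0\}$ is smooth and has at least three points over each point of $\Sigma$.
\end{itemize}
A Higgs bundle is generic if it lies over such a point. These Higgs bundles form open subsets $\CMt_G\subset\CM_G$ and $\CMt_{G'}\subset\CM_{G'}$.
\end{definition}

\section{The rank 2 isogeny}\label{s2}

\subsection{The map on real Higgs bundles}\label{real2}
An $\SL(2,\R)$-Higgs bundle has $E_i=F_i\oplus F_i^{-1}$ for a line bundle $F_i$, and $\Phi_i$ interchanges the summands. Therefore $E_1\otimes E_2$ is the orthogonal sum of
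\[
W_1=F_1F_2\oplus(F_1F_2)^{-1}\qquad\text{and}\qquad W_2=F_1F_2^{-1}\oplus F_1^{-1}F_2,
\]
and $\Psi$ interchanges $W_1$ and $W_2$. This is an $\SO_0(2,2)$-Higgs bundle whose invariants $\deg F_1\pm\deg F_2$ have the same parity.

\subsection{The map on spectral data}
The following local statement will serve for both isogenies. In it, $\pi$ denotes each of the projections to $U$.

\begin{lemma}\label{product}
Let $S'$ and $S''$ be smooth double covers of a disc $U$, with $S''$ unramified, and let $N',N''$ be line bundles on them. Then $S'\times_US''$ consists of two disjoint copies of $S'$, and $s\otimes t\mapsto s(y')t(y'')$ is an isomorphism
\[
\pi_*N'\otimes\pi_*N''\longrightarrow\pi_*(p_1^*N'\otimes p_2^*N'').
\]
\end{lemma}

\begin{proof}
We have $S''=U\sqcup U$. Once $N''$ is trivialized, the map is the identity of $\pi_*N'\oplus\pi_*N'$.
\end{proof}

\begin{proposition}\label{spec2}
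In the setting of Theorem \ref{thm2}, the curve $\hat S_4$ is smooth and connected, and $(\hat S_4,\CL)$ is the spectral data of \eqref{I2}.
\end{proposition}

\begin{proof}
Over a small disc one of the $S_i$ is unramified, so Lemma \ref{product} applies and $\hat S_4$ is smooth. Put $\eta_i=p_i^*\eta$ and
\[
\lambda=\eta_1+\eta_2,\qquad \sigma(\eta_1,\eta_2)=(-\eta_1,-\eta_2),\qquad\rho=\eta_1\eta_2 .
\]
The $\eta_i$ have no common zero, which gives (a). The divisor of $\eta$ on $S_i$ is the ramification divisor of $S_i$, which gives (b). The four values $\pm\eta_1\pm\eta_2$ are distinct wherever $a_1a_2(a_1-a_2)\neq0$, and $a_1\neq a_2$ by genericity. So $\lambda$ separates sheets.

By \eqref{BNR} and Lemma \ref{product}, the map $s\otimes t\mapsto s(y_1)t(y_2)$ is an isomorphism $E_1\otimes E_2\to\pi_*(\CL\otimes K)$. It carries $\Psi$ to $\lambda$, so Lemma \ref{recognition} gives the spectral data. Taking the $L_i$ trivial shows that $\pi_*\CO_{\hat S_4}=(\CO\oplus K^{-1})^{\otimes2}$. This bundle has $h^0=1$, so $\hat S_4$ is connected.
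\end{proof}

\section{The rank 3 isogeny}\label{s3}

\subsection{The map on real Higgs bundles}\label{real3}
Let $(E,q,\Phi)$ be an $\SL(4,\R)$-Higgs bundle, and write $q$ also for the induced form on $\Lambda^2E$. The Hodge star is defined by $Q(u,v)=q(u,*v)$. In a local oriented orthonormal frame $e_1,\dots,e_4$, it acts by $\pm1$ on
\[
\omega_1^\pm=e_1\wedge e_2\pm e_3\wedge e_4,\qquad
\omega_2^\pm=e_1\wedge e_3\pm e_4\wedge e_2,\qquad
\omega_3^\pm=e_1\wedge e_4\pm e_2\wedge e_3 .
\]
So $\Lambda^2E$ is the orthogonal sum of two eigenbundles $\Lambda^2_\pm E$ of rank three, on which $Q$ restricts to the orthogonal structures $\pm q$. The frames $\omega^\pm$ orient them consistently, since $\SO(4,\C)$ is connected.

\begin{proposition}\label{star}
With respect to $\Lambda^2_+E\oplus\Lambda^2_-E$ one has $\Psi=\left(\begin{smallmatrix}0&\alpha\\-\alpha^{\rm T}&0\end{smallmatrix}\right)$. If $\Phi=(\phi_{ij})$ in the frame $e_1,\dots,e_4$, then in the frames $\omega^\pm$
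\begin{equation}\label{alpha}
\alpha=\begin{pmatrix}
\phi_{11}+\phi_{22}&\phi_{23}-\phi_{14}&\phi_{24}+\phi_{13}\\
\phi_{23}+\phi_{14}&\phi_{11}+\phi_{33}&\phi_{34}-\phi_{12}\\
\phi_{24}-\phi_{13}&\phi_{34}+\phi_{12}&\phi_{11}+\phi_{44}
\end{pmatrix}.
\end{equation}
Moreover $w_2(\Lambda^2_+E)=w_2(\Lambda^2_-E)=w_2(E)$.
\end{proposition}

\begin{proof}
The field $\Psi$ is symmetric for $q$ and skew for $Q$, so it anticommutes with $*$. It is thus off-diagonal, and skewness for $Q$ makes its lower block $-\alpha^{\rm T}$. Expanding $\Psi\omega_1^-$, with $\phi_{ij}=\phi_{ji}$ and $\sum\phi_{ii}=0$, gives the first column of \eqref{alpha}. The other two follow by permuting the indices $2,3,4$ cyclically. (The matrix in \cite[\S3.2]{BS} lists the same columns in reverse order.)

Since $4>\dim_\R\Sigma$, we may take $e_1$ to be a global $C^\infty$ unit section. Then $v\mapsto(1\pm*)(e_1\wedge v)$ sends $e_2,e_3,e_4$ to $\omega_1^\pm,\omega_2^\pm,\omega_3^\pm$. This identifies both eigenbundles with $e_1^\perp$, up to a constant factor in the form, and $w_2(e_1^\perp)=w_2(E)$.
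\end{proof}

\subsection{The map on spectral curves}\label{curve3}
Now let $(S,L)$ be generic $\SL(4,\C)$-spectral data. Let $Y$ be the closure in $S\times_\Sigma S$ of the complement of the diagonal, and let $\hat\pi:\hat S_6=Y/\tau\to\Sigma$ be the projection. (In \cite{BS} this quotient is embedded in $K\oplus K^2$ by symmetric functions.)

By genericity, each point of $\Sigma$ lies in a disc $U$ over which $S=S'\sqcup S''$, where $S'$ and $S''$ are double covers and $S''$ is unramified. Write $y\mapsto\bar y$ for the exchange of sheets on either, and trivialize $K^{1/2}$ over $U$. Each of $S',S''$ is a smooth curve $(\eta-b)^2=c$ with $b,c\in\CO(U)$, and the two are disjoint in $U\times\C$. Therefore:
\begin{enumerate}
\item[(i)] on each of $S',S''$, the functions $1,\eta$ are an $\CO_U$-basis of the holomorphic functions, and the divisor of $\eta(y)-\eta(\bar y)=2(\eta-b)$ is the ramification divisor;
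\item[(ii)] on $S'\times_US''$, the function $\eta(y')-\eta(y'')$ has no zeros.
\end{enumerate}
The product $S'\times_US'$ is the union of the diagonal and the graph $\{(y,\bar y)\}\cong S'$, and likewise for $S''$. Hence
\[
Y|_U=S'\sqcup(S'\times_US'')\sqcup(S''\times_US')\sqcup S''.
\]
The involution $\tau$ swaps the two middle pieces and acts on the outer ones by $y\mapsto\bar y$. It follows that
\begin{equation}\label{local}
\hat S_6|_U=U'\sqcup(S'\times_US'')\sqcup U'',
\end{equation}
where $U'$ and $U''$ are copies of $U$. In particular, $Y$ and $\hat S_6$ are smooth by Lemma \ref{product}.

By \eqref{local}, the points of $\hat S_6$ over $x$ are the effective divisors $y_1+y_2\leq\pi^*x$. Writing $\pi^*x=y_1+y_2+y_3+y_4$ and $\eta_i=\eta(y_i)$, we define
\[
\lambda=\eta_1+\eta_2,\qquad\sigma(y_1+y_2)=y_3+y_4,\qquad
\rho=(\eta_1-\eta_3)(\eta_1-\eta_4)(\eta_2-\eta_3)(\eta_2-\eta_4).
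\]

\begin{lemma}\label{cover3}
The section $\lambda$ separates sheets, and $\sigma,\rho$ satisfy {\rm (a)} and {\rm (b)}.
\end{lemma}

\begin{proof}
In \eqref{local}, the map $\sigma$ swaps $U'$ with $U''$ and sends $(y',y'')$ to $(\bar y',\bar y'')$. It is thus holomorphic, and it has no fixed points because $\bar y''\neq y''$. Since $\sum\eta_i=0$, we have $\sigma^*\lambda=-\lambda$.

The section $\rho$ is $\sigma$-invariant because it has an even number of factors. By (ii) it has no zeros on $U'$ or $U''$, and on $S'\times_US''$ it is a unit times $\eta(y')-\eta(\bar y')$. By (i) and Lemma \ref{product}, its divisor is the ramification divisor of $\hat\pi$.

Over a point $x$ outside the branch locus, two different pairs with equal sums $\eta_i+\eta_j$ must be complementary. Both sums are then zero, so the characteristic polynomial at $x$ is even and $a_3(x)=0$. Finally $a_3\not\equiv0$, for otherwise $S$ would have at most two points over a zero of $a_2^2-4a_4$.
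\end{proof}

\subsection{The map on spectral line bundles}
Let $\CL_+$ and $\CL_-$ be the sheaves on $\hat S_6$ of invariant and anti-invariant sections of $\CL=p_1^*L\otimes p_2^*L$ on $Y$, where $\tau$ acts by exchanging the factors. If $e$ trivializes $L$ over $\pi^{-1}(U)$, then $e(y_1)e(y_2)$ is an invariant trivialization of $\CL$ over $Y|_U$. So $\CL_+$ is a line bundle and $\CL_-=\CL_+\otimes T$.

By (i) and (ii), the anti-invariant section $\eta_1-\eta_2$ of $K$ on $Y$ vanishes simply at the fixed points of $\tau$ and nowhere else. Every anti-invariant function vanishes at those points, and so is divisible by $\eta_1-\eta_2$. Hence $T\cong K^{-1}$, and
\[
\CI_3(L)=\CL_-\otimes T^{-1}=\CL_+ .
\]

\begin{proposition}\label{spec3}
Formula \eqref{Delta} defines an isomorphism
\[
\Delta:(\Lambda^2E,\Psi)\longrightarrow\hat\pi_*(\CL_+\otimes K^2,\lambda).
\]
The spectral data of $\CI_3(E,\Phi)$ is $(\hat S_6,\CI_3(L))$, and the curves $\hat S_6$ and $Y$ are connected.
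\end{proposition}

\begin{proof}
By \eqref{BNR}, local sections $s,t$ of $E$ are sections of $L\otimes K^{3/2}$. The numerator in \eqref{Delta} is an anti-invariant section of $\CL\otimes K^3$, so the quotient is a holomorphic section of $\CL_+\otimes K^2$. The map $\Delta$ intertwines the Higgs fields, since
\[
\Delta(\eta s\wedge t+s\wedge\eta t)=(\eta_1+\eta_2)\,\Delta(s\wedge t).
\]

To see that it is an isomorphism, work over $U$ and trivialize $L$. Then $E=E'\oplus E''$, where the summands consist of the functions on $S'$ and on $S''$, extended by zero. We compare the two lines of \eqref{match}.
\begin{itemize}
\item If $s,t\in E'$, then $\Delta(s\wedge t)$ is supported on $U'$. By (i) the element $\eta\wedge1$ generates $\Lambda^2E'$, and $\Delta(\eta\wedge1)=1$ on $U'$. So $\Delta$ maps $\Lambda^2E'$ isomorphically onto $\CO_{U'}$. In the same way it maps $\Lambda^2E''$ isomorphically onto $\CO_{U''}$.
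\item If $s\in E'$ and $t\in E''$, then $\Delta(s\wedge t)$ is supported on $S'\times_US''$, where it equals
\[
\frac{s(y')t(y'')}{\eta(y')-\eta(y'')}.
\]
By (ii), this is the isomorphism of Lemma \ref{product} multiplied by a unit.
\end{itemize}
Thus $\Delta$ is an isomorphism, and Lemmas \ref{recognition} and \ref{cover3} give the spectral data.

For $L$ trivial, $\Delta$ and \eqref{pushO} show that $\hat\pi_*\CO_{\hat S_6}=K\otimes\Lambda^2(\CO\oplus K^{-1}\oplus K^{-2}\oplus K^{-3})$. This bundle has $h^0=1$, so $\hat S_6$ is connected. Its double cover $Y$ is ramified, and so is connected too.
\end{proof}

\section{The maps between moduli spaces}\label{sModuli}

Let $\CI:G\to G'$ be either isogeny, or its restriction to the split real forms, and let $(H,\mathfrak m)$ and $(H',\mathfrak m')$ be as in Section \ref{sHiggs}. In the real cases, \S\ref{real2} and \S\ref{real3} show that $\CI$ maps $H$ to $H'$ and $\mathfrak m$ to $\mathfrak m'$. The dimensions agree, $H'$ is connected, and $-1\in H$. So in all four cases we have a central extension and an isomorphism
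\begin{equation}\label{ext}
1\to\{\pm1\}\to H\to H'\to1,\qquad d\CI:\mathfrak m\xrightarrow{\ \sim\ }\mathfrak m'.
\end{equation}
Since $\hat S_4$ and $\hat S_6$ are connected, the image of a generic Higgs bundle has irreducible characteristic polynomial. Hence $\CI$ induces a morphism $\CMt_G\to\CMt_{G'}$. The group $\Gamma=H^1(\Sigma,\{\pm1\})=\Jac(\Sigma)[2]$, of order $2^{2g}$, acts on $\CMt_G$ by tensoring $E$, or both $E_1$ and $E_2$, with $\epsilon\in\Gamma$.

\begin{proposition}\label{covering}
The map $\CI:\CMt_G\to\CMt_{G'}$ is a Galois covering of its image with group $\Gamma$. The image is the locus where $w_2(V)=0$. For the real forms this is the locus where $w_2(W_1)=w_2(W_2)$.
\end{proposition}

\begin{proof}
\emph{The fibres are the $\Gamma$-orbits.} Twisting by $\epsilon$ does not change the image. Conversely, suppose we are given an isomorphism between the images of two $G$-Higgs bundles. By \eqref{ext} it lifts locally to an isomorphism of $H$-bundles, uniquely up to sign, and each lift preserves the Higgs fields. The local lifts form a $\{\pm1\}$-bundle $\epsilon$, and they glue to a global isomorphism once the first Higgs bundle is twisted by $\epsilon$.

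\emph{The action is free.} Suppose that $(E\otimes\epsilon,\Phi)\cong(E,\Phi)$, where for $\CI_2$ we take the first factor. By \eqref{BNR} and Lemma \ref{unique}, the bundle $\pi^*\epsilon$ is trivial. By \eqref{pushO} we then have $H^0(\Sigma,\epsilon)=H^0(S,\pi^*\epsilon)\neq0$. As $\epsilon$ has degree zero, it is trivial.

\emph{The map is a covering.} Since $h_G=h_{G'}\circ\CI$ is proper over the generic locus, $\CI$ is proper and hence closed. It therefore induces a homeomorphism from $\CMt_G/\Gamma$ onto its image. The quotient map of a free action of a finite group on a Hausdorff space is a covering.

\emph{The image.} By \eqref{ext}, a $G'$-Higgs bundle lifts exactly when its principal bundle lifts to $H$. A lift of a generic Higgs bundle has smooth connected spectral curves, and so lies in $\CMt_G$. Since $H$ is the preimage of $H'$ in $\mathrm{Spin}(2n,\C)$, the obstruction in $H^2(\Sigma,\Z_2)$ to lifting the transition functions is $w_2(V)$. For the real forms the $W_i$ are oriented, and thus $w_2(V)=w_2(W_1)+w_2(W_2)$.
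\end{proof}

Theorem \ref{thm2} now follows from Propositions \ref{spec2} and \ref{covering}, since $w_2(W_i)=c_i\bmod2$. Theorem \ref{thm3} follows from Propositions \ref{star}, \ref{spec3} and \ref{covering}.

\begin{remark}
The homomorphisms of Prym varieties $(L_1,L_2)\mapsto\CL$ and $L\mapsto\CI_3(L)$ also have degree $2^{2g}$ onto their images. Indeed, suppose that two $\SO(2n,\C)$-Higgs bundles in one generic Hitchin fibre have the same spectral line bundle. By \eqref{SOform} and the connectedness of $\hat S$, their forms differ by a constant, so the Higgs bundles are isometric. The isometry preserves orientations because the two Pfaffians are equal and nonzero. The fibres of these homomorphisms are therefore the $\Gamma$-orbits of Proposition \ref{covering}.
\end{remark}

\end{document}
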